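\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}

\title{A short proof of a minimum degree bound for fractional clique decompositions in partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that every $K_r$-divisible $r$-partite graph with parts of size $n$ and partite minimum degree at least $(1-\frac{1}{4r^2})n$ has a fractional $K_r$-decomposition. This contains a recent theorem of Longbrake, Simkin, Yepremyan, and Zheng, which has $30$ in place of $4$ and assumes that $n$ is large. The proof adds the parts one at a time, using one estimate and a fixed point of an affine map.
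\end{abstract}

\section{Introduction}

A graph has a \emph{$K_r$-decomposition} if its edges can be split into edge-disjoint $r$-cliques. For large graphs of high minimum degree, divisibility is the only obstruction, and one would like to know how high the degree has to be. Nash-Williams~\cite{NW} predicted that for triangles three quarters of the number of vertices is enough, and Delcourt and Postle~\cite{DP} have now confirmed this.

Most progress on such questions goes through a linear relaxation. Let $\omega$ be a real weighting of the $r$-cliques of a graph $G$, which we regard as vertex sets. For $S\subseteq V(G)$, write $\omega(S)$ for the total weight of the $r$-cliques containing $S$, shortened to $\omega(u)$ or $\omega(uv)$ when $S$ is a vertex or a pair. We call $\omega$ a \emph{fractional $K_r$-decomposition} if it is non-negative and $\omega(uv)=1$ for every edge $uv$. For $r\geq4$, Montgomery~\cite{M19} found such a weighting in all $n$-vertex graphs of minimum degree at least $(1-\frac{1}{100r})n$.

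This paper concerns the partite version of the problem, which arises in the completion of mutually orthogonal Latin squares~\cite{BKLOT}. An $r$-partite graph $G$ with parts $V_1,\dots,V_r$ is \emph{balanced} if all parts have the same size $n$. Its \emph{partite minimum degree} is
\[
 \hat\delta(G)=\min\bigl\{|N(v)\cap V_j| : j\in[r],\ v\in V(G)\setminus V_j\bigr\}.
\]
It is \emph{$K_r$-divisible} if every vertex $v$ has the same number of neighbors, denoted by $d(v)$, in each part other than its own. This condition is necessary, because a fractional $K_r$-decomposition $\omega$ satisfies $|N(v)\cap V_j|=\omega(v)$ whenever $v\notin V_j$.

Montgomery~\cite{M17} proved that a balanced, $K_r$-divisible graph has a fractional $K_r$-decomposition once $\hat\delta(G)\geq(1-\frac{1}{10^6r^3})n$. Longbrake, Simkin, Yepremyan, and Zheng~\cite[Theorem~1.1]{LSYZ} recently gained a factor of $r$, showing that $\hat\delta(G)\geq(1-\frac{1}{30r^2})n$ suffices for $n\geq n_0(r)$. They also mention that their argument can be tuned to give $18$ instead of $30$. We give a much shorter proof of their theorem, which also improves the constant and works for every $n$.

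\begin{theorem}\label{thm:main}
Let $r\geq3$ and $n\geq1$, and let $G$ be a $K_r$-divisible $r$-partite graph whose parts all have size $n$. If
\[
 \hat\delta(G)\geq\left(1-\frac{1}{4r^2}\right)n,
\]
then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

Much better constants are known for $r=3$. There, He and Cheng~\cite{HC} showed that $\hat\delta(G)\geq 0.8n$ is enough, and Allsop, Bowtell, Lesgourgues, and Petrova~\cite{ABLP} reached $0.769n$.

Barber, K\"uhn, Lo, Osthus, and Taylor~\cite[Corollary~1.6]{BKLOT} proved the following for fixed $r\geq3$ and $\gamma>0$. If $\hat\delta(G)\geq\delta n$ forces a fractional $K_r$-decomposition in all large, balanced, $K_r$-divisible $r$-partite graphs, then $\hat\delta(G)\geq(\delta+\gamma)n$ forces a $K_r$-decomposition in all sufficiently large such graphs. As in~\cite{M17,LSYZ}, this gives an integral version of the theorem.

\begin{corollary}
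Fix $r\geq3$ and $0<\ve<\frac{1}{4r^2}$. If $n$ is large enough, then every $K_r$-divisible $r$-partite graph $G$ with parts of size $n$ and $\hat\delta(G)\geq(1-\ve)n$ has a $K_r$-decomposition.
\end{corollary}

\subsection{Organization}

Section~\ref{sec:sketch} explains the idea and its relation to earlier work, and Section~\ref{sec:setup} states the induction step. We define a family of candidate weightings in Section~\ref{sec:extend} and estimate their edge weights in Section~\ref{sec:update}. In Section~\ref{sec:proof} we show that one of the candidates is a fractional decomposition. The proof, in Sections~\ref{sec:setup}--\ref{sec:proof}, relies on no outside results.

\section{Proof sketch}\label{sec:sketch}

Suppose that $\hat\delta(G)\geq(1-\ve)n$. The proofs in~\cite{M17,LSYZ}, like those of~\cite{Dross,BKLMO} in the non-partite case, begin with equal weights on all $r$-cliques and then repair the edge weights. An edge may start with a relative error of order $\ve r$. Since a clique has $\binom r2$ edges, a direct repair may change its weight by a proportion of order $\ve r^3$. To reach $\ve$ of order $r^{-2}$, the authors of~\cite{LSYZ} make the graph nearly regular, bound the average error through refined clique counts, and keep the cliques with large total error out of their edge adjustments.

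We instead use induction on $r$, so that only $r-1$ edges of each clique need attention. Take a fractional $K_{r-1}$-decomposition of $G-V_r$, and let each $(r-1)$-clique share its weight among its extensions into $V_r$. However this is done, the edges of $G-V_r$ keep weight one. The edges meeting $V_r$ have errors of order $\ve r$, and repairing them changes each share by a proportion $O(\ve r^2)$. These changes do not have to be tracked from one step to the next, because the step works for \emph{any} fractional decomposition of $G-V_r$, however far from uniform.

We control the shares with a small parameter $f(u,v)$ on each edge $uv$ meeting $V_r$, in such a way that $uv$ receives weight
\[
 1+f(u,v)-(Tf)(u,v).
\]
The error term $Tf$ turns out to obey the same constraints as $f$. So $T$ is an affine map of a compact convex set into itself, and at a fixed point every edge has weight exactly one.

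Several ingredients have precedents. Clique weights that are sums of edge parameters, controlled in the maximum norm, were used by Dukes~\cite{Dukes}, by Garaschuk~\cite{Gar}, and in the partite setting by Bowditch and Dukes~\cite{BD}. Repeatedly correcting the remaining error, and using zero sums to pass from neighbors to non-neighbors, both appear in~\cite{LSYZ}. For triangles, He and Cheng~\cite{HC} also single out one part, within a different argument based on duality. We find the fixed point by the standard averaging proof of the Markov--Kakutani theorem~\cite{Kak}. Our contribution is the extension step, Proposition~\ref{prop:extend}, which removes the need for gadgets, clique counts, and preprocessing.

\section{Setup}\label{sec:setup}

Theorem~\ref{thm:main} will follow by induction from the next statement.

\begin{proposition}\label{prop:extend}
Let $G$ satisfy the hypotheses of Theorem~\ref{thm:main}. If $G-V_r$ has a fractional $K_{r-1}$-decomposition, then $G$ has a fractional $K_r$-decomposition.
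\end{proposition}

Fix such a graph $G$, and put
\[
 k=r-1,\qquad \ve=\frac{1}{4r^2},\qquad U=V_1\cup\dots\cup V_k.
\]
Let $\omega$ be a fractional $K_k$-decomposition of $G[U]$. The letter $K$ will always denote a $k$-clique of $G[U]$, so $K$ has one vertex in each of $V_1,\dots,V_k$. For distinct $u,w\in U$ we have
\begin{equation}\label{eq:marginals}
 \omega(uw)=\mathbf 1\{uw\in E(G)\}\qquad\text{and}\qquad \omega(u)=d(u),
\end{equation}
where the second identity comes from summing the first over all $w$ in one part of $U$ not containing $u$. Let $N_r(K)$ be the set of common neighbors of $K$ in $V_r$. By the degree condition,
\begin{equation}\label{eq:common}
 |V_r\setminus N_r(K)|\leq k\ve n<n.
\end{equation}

Our edge parameters will be chosen from the following set.

\begin{definition}
A \emph{correction} is a function $f\colon U\times V_r\to\mathbb R$ that vanishes on non-edges and satisfies:
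\begin{enumerate}
 \item[\textup{(C1)}] $|f(u,v)|\leq\frac{1}{2k}$ for all $u\in U$ and $v\in V_r$;
 \item[\textup{(C2)}] $\sum_{v\in V_r}f(u,v)=0$ for every $u\in U$;
 \item[\textup{(C3)}] for every $v\in V_r$, the average $\bar f(v)\coloneqq\frac1n\sum_{u\in V_j}f(u,v)$ is the same for all $j\in[k]$.
\end{enumerate}
\end{definition}

The corrections form a compact convex set that contains the zero function.

\section{Phase 1: Extending the cliques}\label{sec:extend}

Given a correction, we first spread the weight of each $K$ over all of $V_r$, ignoring adjacency. Whatever lands outside $N_r(K)$ is then divided equally among the vertices of $N_r(K)$.

\begin{definition}
For a correction $f$, a $k$-clique $K$ of $G[U]$, and $v\in V_r$, let
\[
 q_f(K,v)\coloneqq\frac1n\Bigl(1+\sum_{w\in K}f(w,v)-(k-1)\bar f(v)\Bigr),
 \qquad
 s_f(K)\coloneqq\frac{1}{|N_r(K)|}\sum_{x\in V_r\setminus N_r(K)}q_f(K,x).
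\]
Each $r$-clique of $G$ can be written uniquely as $K\cup\{v\}$ with $v\in N_r(K)$. Give it the weight
\[
 \omega_f(K\cup\{v\})\coloneqq\omega(K)\bigl(q_f(K,v)+s_f(K)\bigr).
\]
\end{definition}

By (C1), we have $|nq_f(K,v)-1|\leq\frac{2k-1}{2k}<1$. Together with \eqref{eq:common}, this gives
\begin{equation}\label{eq:qs}
 0\leq q_f(K,v)\leq\frac2n
 \qquad\text{and}\qquad
 0\leq s_f(K)\leq\frac{2k\ve}{(1-k\ve)n}.
\end{equation}

\begin{lemma}\label{lem:old}
For every correction $f$, the weighting $\omega_f$ is non-negative. Moreover, $\omega_f(uw)=1$ for every edge $uw$ of $G[U]$, and $\omega_f(u)=d(u)$ for every $u\in U$.
\end{lemma}

\begin{proof}
Non-negativity follows from \eqref{eq:qs}. Condition (C2) implies $\sum_{v\in V_r}\bar f(v)=0$ and then $\sum_{v\in V_r}q_f(K,v)=1$. Hence, for every $K$,
\[
 \sum_{v\in N_r(K)}\omega_f(K\cup\{v\})=\omega(K)\sum_{v\in V_r}q_f(K,v)=\omega(K).
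\]
It follows that $\omega_f(S)=\omega(S)$ for all $S\subseteq U$, and \eqref{eq:marginals} completes the proof.
\end{proof}

\section{Phase 2: Updating the correction}\label{sec:update}

We turn to the edges that meet $V_r$. The following is our main estimate.

\begin{lemma}\label{lem:new}
If $f$ is a correction and $uv$ is an edge with $u\in U$ and $v\in V_r$, then
\[
 |1+f(u,v)-\omega_f(uv)|\leq\frac{1}{2k}.
\]
\end{lemma}

\begin{proof}
By the definition of $\omega_f$,
\[
 \omega_f(uv)
 =\underbrace{\sum_{K\ni u}\omega(K)q_f(K,v)}_{A}
 \;-\;\underbrace{\sum_{K\ni u:\ v\notin N_r(K)}\omega(K)q_f(K,v)}_{B}
 \;+\;\underbrace{\sum_{K\ni u:\ v\in N_r(K)}\omega(K)s_f(K)}_{C}.
\]

We start with $A$. For $w\in U$, put $g(w)=f(w,v)-\bar f(v)$. Then $|g(w)|\leq1/k$ by (C1), and $g$ sums to zero on each of $V_1,\dots,V_k$ by (C3). For $K\ni u$ we have
\[
 nq_f(K,v)=1+f(u,v)+\sum_{w\in K\setminus\{u\}}g(w).
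\]
Multiply by $\omega(K)$ and sum over $K\ni u$. If $V_i$ is the part containing $u$, then \eqref{eq:marginals} gives
\[
 nA-d(u)\bigl(1+f(u,v)\bigr)=\sum_{w\in U\cap N(u)}g(w)=-\sum_{w\in U\setminus(V_i\cup N(u))}g(w).
\]
The last sum has at most $(k-1)\ve n$ terms, and $(1-\ve)n\leq d(u)\leq n$. Therefore
\[
 |1+f(u,v)-A|\leq\ve\Bigl(1+\frac{1}{2k}\Bigr)+\ve\,\frac{k-1}{k}\leq2\ve.
\]

Every clique counted in $B$ contains a non-neighbor $w$ of $v$, and $w\neq u$ because $uv$ is an edge. There are at most $k\ve n$ such vertices $w\in U$, and each has $\omega(uw)\leq1$. So the cliques counted in $B$ have total $\omega$-weight at most $k\ve n$. Those counted in $C$ have total $\omega$-weight at most $\omega(u)=d(u)\leq n$. By \eqref{eq:qs},
\[
 0\leq B\leq2k\ve\qquad\text{and}\qquad 0\leq C\leq\frac{2k\ve}{1-k\ve}.
\]
Since $|B-C|\leq\max\{B,C\}$ and $r=k+1$, we conclude that
\[
 |1+f(u,v)-\omega_f(uv)|\leq2\ve+\frac{2k\ve}{1-k\ve}\leq\frac{2r\ve}{1-r\ve}=\frac{2}{4r-1}\leq\frac{1}{2k}.\qedhere
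\]
\end{proof}

We use this error as the next correction.

\begin{definition}
For a correction $f$, define $Tf\colon U\times V_r\to\mathbb R$ by
\[
 (Tf)(u,v)\coloneqq
 \begin{cases}
  1+f(u,v)-\omega_f(uv)&\text{if }uv\in E(G),\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:invariant}
If $f$ is a correction, then so is $Tf$.
\end{lemma}

\begin{proof}
The function $Tf$ vanishes on non-edges, and (C1) is Lemma~\ref{lem:new}. The other two conditions come from divisibility. A vertex $u\in U$ has $d(u)$ neighbors in $V_r$, so (C2) for $f$ and Lemma~\ref{lem:old} give
\[
 \sum_{v\in V_r}(Tf)(u,v)=d(u)+0-\omega_f(u)=0.
\]
For $j\in[k]$, a vertex $v\in V_r$ has $d(v)$ neighbors in $V_j$, and every $r$-clique through $v$ contains exactly one of them. Thus
\[
 \sum_{u\in V_j}(Tf)(u,v)=d(v)+n\bar f(v)-\omega_f(v),
\]
which does not depend on $j$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}\label{sec:proof}

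\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Each of $q_f$, $s_f$, and $\omega_f$ is an affine function of $f$, so $T$ is affine. By Lemma~\ref{lem:invariant}, the iterates $T^t0$ of the zero function are corrections. By convexity, so are their averages $f_m=\frac1m\sum_{t=0}^{m-1}T^t0$. Telescoping and using (C1), we get
\[
 Tf_m-f_m=\frac1m\,T^m0\longrightarrow0\qquad\text{as }m\to\infty.
\]
By compactness, a subsequence of $(f_m)$ converges to a correction $f$, and $Tf=f$ by continuity. This equation says that $\omega_f(uv)=1$ for every edge $uv$ between $U$ and $V_r$. By Lemma~\ref{lem:old}, $\omega_f$ is non-negative and gives weight one to all other edges. Hence $\omega_f$ is a fractional $K_r$-decomposition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the statement for all $r\geq2$ by induction. For $r=2$, give every edge weight one. For $r\geq3$, the $(r-1)$-partite graph $G-V_r$ is balanced and $K_{r-1}$-divisible, and
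\[
 \hat\delta(G-V_r)\geq\hat\delta(G)\geq\left(1-\frac{1}{4(r-1)^2}\right)n.
\]
It therefore has a fractional $K_{r-1}$-decomposition, and Proposition~\ref{prop:extend} applies.
\end{proof}

\end{document}
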